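\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fq}{fq}
\DeclareMathOperator{\Hom}{Hom}

\title{Realizing obstructions to pseudoisotopy in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An embedded $2$-sphere in $M^4\times I$ gives a pseudoisotopy of $M$ by twisting with a generator of $\pi_3SO(3)$. We use these twists to realize elements of the framing part of the second obstruction to pseudoisotopy, with no condition on $w_2$ and no stabilization. The whole second obstruction group is then realized for several large classes of smooth $4$-manifolds. We also bound the number of copies of $S^2\times S^2$ needed to realize every stable pseudoisotopy class. For orientable manifolds with finite fundamental group, three are enough.
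\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $M$ be a compact connected smooth manifold with fundamental group $\pi$. The \emph{pseudoisotopy group} $\cC(M)$ consists of the diffeomorphisms of $M\times I$ fixing $M\times 0\cup\partial M\times I$. By Hatcher--Wagoner \cite{HW} and Igusa \cite{I84}, the components of its stabilization $\cP(M)=\colim\cC(M\times I^N)$ fit into an exact sequence
\begin{equation}\label{eq:HW}
K_3\ZZ[\pi]\to Wh_1^+(\pi;\ZZ_2)\oplus Wh_1^+(\pi;\pi_2M)\xrightarrow{\theta}\pi_0\cP(M)\to Wh_2(\pi)\to0.
\end{equation}
The group $Wh_2(\pi)$ is the first obstruction group and the domain of $\theta$ is the second. The \emph{framing} summand $Wh_1^+(\pi;\ZZ_2)$ is the $\ZZ_2$-vector space on the nontrivial conjugacy classes $[\sigma]$ of $\pi$. We put $[1]=0$.

From now on $\dim M=4$. Igusa \cite{I21} asked for the image of $\pi_0\cC(M)\to\pi_0\cP(M)$. Say that an element $y$ of the second obstruction group is \emph{realized} if $\theta(y)$ lies in this image. The realized elements form a subgroup. For $M=X\#\CC P^2$, Igusa realized the framing summand and the elements $\alpha[\sigma]$ with $\alpha=[\CC P^1]$.

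The strongest smooth results we know of are due to Singh \cite{Si}, who reports that the first two below were also found by Jahren. The summand $Wh_1^+(\pi;\pi_2M)$ is always realized. The framing summand is realized if $w_2$ is nonzero on $\pi_2M$, and also if $M$ has a connected summand $S^2\times S^2$. Each element of $Wh_2(\pi)$ comes from a pseudoisotopy of $M\#N(S^2\times S^2)$, for some $N$ depending on the element. For the topological category see \cite{Kw,GN}.

These theorems give no framing elements when the universal cover of $M$ is spin and $M$ has not been stabilized. Our first theorem applies to every $M$. Write $\langle\alpha,\beta\rangle\in\ZZ_2[\pi]$ for the mod $2$ equivariant intersection number of $\alpha,\beta\in\pi_2M$, and let $\tr:\ZZ_2[\pi]\to Wh_1^+(\pi;\ZZ_2)$ be the linear map $\sigma\mapsto[\sigma]$.

\begin{mainthm}[Section \ref{ss:A}]\label{thm A}
Let $M$ be any compact connected smooth $4$-manifold.
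\begin{enumerate}
\item Let $\sigma_1,\dots,\sigma_m$ be the double point loops, each taken in either direction, of a generically immersed $2$-sphere in $M$ with trivial normal bundle. Then $[\sigma_1]+\dots+[\sigma_m]$ is realized.
\item For all $\alpha,\beta\in\pi_2M$, the element $\tr\langle\alpha,\beta\rangle$ is realized.
\item For all $\sigma\in\pi$, the element $[\sigma]+[\sigma^{-1}]$ is realized by a diffeomorphism of $M\times I$ which fixes the entire boundary. If $M$ is orientable, the square of this diffeomorphism is isotopic to the identity rel boundary.
\end{enumerate}
\end{mainthm}

The pseudoisotopies are explicit: on a neighborhood $D^3\times S^2$ of a $2$-sphere in $M\times I$ we rotate $S^2$ by a generator of $\pi_3SO(3)$. In (1) and (2), Singh's theorem then removes the $\pi_2M$ component of the obstruction. Elements of the symmetric form in (3) are familiar from Hatcher's duality formula \cite[Part II]{HW}, \cite{Ha}. The point of (3) is the explicit lift and its order; Igusa noted that his lifts might not be $2$-torsion. Part (2) is the main new ingredient in the next theorem.

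\begin{mainthm}[Section \ref{ss:B}]\label{thm B}
The entire second obstruction group of $M$ is realized in each of the following cases.
\begin{enumerate}
\item[(a)] $\langle\alpha,\beta\rangle$ is a unit for some $\alpha,\beta\in\pi_2M$. For example, $M=X\#Y$ where $X$ is arbitrary and $Y$ is closed and simply connected with $H_2Y\ne0$.
\item[(b)] $M$ is closed, $\pi$ is free and $H_2(M;\ZZ_2)\neq0$.
\item[(c)] $M$ is closed, $\pi$ is polycyclic-by-finite and has a presentation with $d$ generators and $r$ relators, and $\chi(M)>2(1-d+r)$.
\item[(d)] $M$ is closed and orientable, and $\pi$ is finite with cyclic (possibly trivial) Sylow $2$-subgroups.
\end{enumerate}
\end{mainthm}

Igusa's manifolds are the case $Y=\CC P^2$ of (a) and Singh's stabilized manifolds are the case $Y=S^2\times S^2$. We may equally take a K3 surface. Case (d) includes spin rational homology spheres, which have neither odd spheres nor $S^2\times S^2$ summands. By (b) and (d), the only closed orientable manifolds with cyclic fundamental group which remain are those with the homology of $S^1\times S^3$.

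Finally we include the first obstruction, and make the number $N$ in Singh's theorem independent of the element.

\begin{mainthm}[Theorem \ref{thm:first}, Corollary \ref{cor:poly}]\label{thm C}
Let $X$ be a compact connected orientable smooth $4$-manifold with fundamental group $\pi$ and let $M=X\#k(S^2\times S^2)$. If $k$ is greater than the stable rank of $\ZZ[\pi]$, then
\[
\pi_0\cC(M)\to\pi_0\cP(M)
\]
is surjective. One can take $k=3$ if $\pi$ is finite, and $k=h+3$ if $\pi$ is polycyclic-by-finite of Hirsch length $h$.
\end{mainthm}

This answers Igusa's question completely for these manifolds. The group $Wh_2(\pi)$ need not be finitely generated, for instance when $\pi=\ZZ\times\ZZ_2$ \cite{We}. So even the existence of such a $k$ does not follow from the element-by-element statement.

We do not settle the question for all $4$-manifolds. In particular we do not know whether $[t]$ is realized for $S^1\times D^3$, where $t$ generates the fundamental group. If it is, then by taking neighborhoods of loops, the second obstruction group is realized for every orientable $M$.

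\section{Review of the two obstructions}

We collect the facts about the obstructions which we use. The notation follows \cite[Section 1]{I21}.

\subsection{Basic setup}\label{ss:setup}

Let $\pi_I:M\times I\to I$ be the projection. A path of functions $f_t:M\times I\to I$, standard near the boundary, which starts at $\pi_I$ and ends at a function without critical points determines an element of $\pi_0\cC(M)$. If the path ends at $\pi_I\circ g$ with $g\in\cC(M)$, this element is the class of $g$. The obstructions are computed using a generic family of gradient-like vector fields for $f_t$.

Suppose that $k$ independent cancelling pairs of critical points of indices $2,3$ are born over a ball in $M$. A level surface between the two indices is then
\[
V=M\#k(S^2\times S^2).
\]
The descending sphere $A_i$ of the $i$th point of index $3$ and the ascending sphere $B_i$ of the $i$th point of index $2$ are the factors of the $i$th summand. Projection to $M$ identifies $\pi_1V$ with $\pi$.

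\subsection{Second obstruction}\label{ss:second}

A \emph{lens-shaped model} is a path $f_t$ in which one such pair $p_t,q_t$ is born and later dies, and which has no other critical points. Let $A_t,B_t$ be the two spheres in the middle level. The trajectories from $q_t$ to $p_t$ form a $1$-manifold
\[
J=\bigcup_t\,(A_t\cap B_t)\times t\ \subset\ \bigcup_t A_t\times t\cong S^2\times(t_0,t_1).
\]
It is framed by the normal framing of $B_t$ coming from $p_t$. Each trajectory, joined to the birth point along the two arcs of critical points, is a loop. After choosing a path to the base point, the closed components of $J$ give an element of
\[
\Omega_1^{fr}(\Omega M)=(\ZZ_2\oplus\pi_2M)[\pi].
\]
Dividing out the coefficient of $1$ and the conjugation action gives the \emph{framed bordism invariant} $\overline\lambda(f_t)\in Wh_1^+(\pi;\ZZ_2\oplus\pi_2M)$. Thus a union of closed components whose loops lie in the class $\sigma$ contributes $[\sigma]$ to the framing summand if it is nonzero in $\Omega_1^{fr}=\ZZ_2$, and contributes $0$ otherwise.

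\begin{thm}[\cite{HW}, \cite{I21}]\label{thm:lens}
The image in $\pi_0\cP(M)$ of a lens-shaped model $f_t$ is $\theta(\overline\lambda(f_t))$.
\end{thm}

\begin{thm}[Singh {\cite[Section 1]{Si}}]\label{thm:Singh}
For every compact $4$-manifold $M$, the summand $Wh_1^+(\pi;\pi_2M)$ is realized. If $w_2(\alpha)\ne0$ for some $\alpha\in\pi_2M$, so is $Wh_1^+(\pi;\ZZ_2)$.
\end{thm}

\subsection{First obstruction}\label{ss:first}

For $k\ge3$ let $K_2(k,\ZZ[\pi])$ be the kernel of the map from the Steinberg group $St_k(\ZZ[\pi])$ to $GL_k(\ZZ[\pi])$. The colimit over $k$ is $K_2\ZZ[\pi]$, and $Wh_2(\pi)$ is a quotient of it.

Start with $k$ births, and choose orientations and base paths making the incidence matrix the identity. A slide of one $3$-handle over another tubes $A_i$ to a parallel copy of $A_j$ along an arc. It is recorded by a Steinberg generator with coefficient $\pm\sigma$, and every such generator records some slide. An isotopy of $\bigcup A_i$ in $V$ can be produced by deforming the vector field, with no slides. Suppose that after some slides and isotopies the incidence matrix is again the identity, and $A_i$ meets $B_j$ transversely in exactly $\delta_{ij}$ points. Then all the pairs can be cancelled. By definition \cite{HW}, the first obstruction of the resulting pseudoisotopy is the class of the word recording the slides. See also \cite{Si} for dimension $4$.

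\section{Constructing pseudoisotopies using one sphere}

\subsection{Twists}

Fix a smooth map $\rho:D^3\to SO(3)$ which equals $1$ near $\partial D^3$ and represents a generator of $\pi_3SO(3)=\ZZ$.

\begin{defn}
Let $e$ be an embedding of $D^3\times S^2$ in the interior of a $5$-manifold $W$. The \emph{twist} $T_e$ is the diffeomorphism of $W$ given by $e(x,y)\mapsto e(x,\rho(x)y)$ on the image of $e$ and by the identity elsewhere.
\end{defn}

This is a classical higher-dimensional Dehn twist. Its isotopy class depends only on the isotopy class of $e$ and the homotopy class of $\rho$. Changing the sign of $[\rho]$ inverts it.

\subsection{The sphere}

Let $S:S^2\to M$ be a generic immersion. An \emph{ordering} of a double point is an ordering $(x,x')$ of its two preimages. Its \emph{double point loop} is the image of a path from $x$ to $x'$. This gives a conjugacy class in $\pi$, which is inverted if the ordering is reversed.

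Take $k=1$ in Section \ref{ss:setup}, so $V=M\#(S^2\times S^2)$ and $A\cap B$ is one point $o$. The following lemma is proved in Section \ref{ss:G}.

\begin{lem}\label{lem:G}
Let $S$ have trivial normal bundle and ordered double points with loops $\sigma_1,\dots,\sigma_m$. There is an embedded $2$-sphere $G\subset V\setminus\{o\}$ with the following properties.
\begin{enumerate}
\item The normal bundle of $G$ is trivial.
\item $G$ meets $A$ transversely in one point $a$.
\item $G$ meets $B$ transversely in $m$ points $b_1,\dots,b_m$.
\item The loop which goes from $o$ to $a$ in $A$, then to $b_j$ in $G$, and then back to $o$ in $B$, is conjugate to $\sigma_j$.
\end{enumerate}
\end{lem}

\subsection{The obstruction of a twist}

Since $V$ is a level surface, $G$ is a sphere in $M\times I$ with a neighborhood $D^3\times G$.

\begin{prop}\label{prop:twist}
The twist $T\in\cC(M)$ along $G$ is represented by a lens-shaped model whose framed bordism invariant has framing component $[\sigma_1]+\dots+[\sigma_m]$.
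\end{prop}

\begin{proof}
Let $(f_t,\xi_t)$, $0\le t\le1$, be the path of functions and gradient-like vector fields which creates the pair $p,q$. Put $f=f_1$ and $\xi=\xi_1$. Choose $f(p)<u_0<u_1<f(q)$. After rescaling $\xi$, its flow identifies $f^{-1}[u_0,u_1]$ with $V\times[u_0,u_1]$, so that $f(v,u)=u$ and $\xi=\partial/\partial u$.

Identify $G$ with $S^2$ and choose a tubular neighborhood $D^2\times G\subset V$ which meets $A$ in $D^2\times a$ and meets $B$ in the disks $D^2\times b_j$. Regard $\rho$ as a map on $D^2\times I$. Define diffeomorphisms $\Psi_s$ of $V$, supported in $D^2\times G$, by
\[
\Psi_s(x,y)=(x,\rho(x,s)y),\qquad 0\le s\le1.
\]
Then $\Psi_0=\Psi_1=\mathrm{id}$. Let $\varphi:[u_0,u_1]\to I$ be smooth, equal to $0$ near $u_0$ and to $1$ near $u_1$. Define diffeomorphisms of $V\times[u_0,u_1]$ by
\[
T_s(v,u)=(\Psi_{s\varphi(u)}(v),u).
\]
The map $T_1$, extended by the identity, is the twist $T$. Note that $f\circ T=f$.

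\emph{The model.} The vector field $T_s^*(\partial/\partial u)$ equals $\partial/\partial u$ near the boundary of $V\times[u_0,u_1]$. So it extends by $\xi$ to a gradient-like field $\xi^s$ for $f$, with $\xi^0=\xi$ and $\xi^1=T^*\xi$. Concatenate the three paths
\[
(f_t,\xi_t),\qquad (f,\xi^s),\qquad (f_{1-t}\circ T,\,T^*\xi_{1-t}).
\]
This is a lens-shaped model ending at $\pi_I\circ T$, so it represents $T$. In the first and third stages the two critical points are joined by exactly one trajectory. All closed components of $J$ therefore occur in the second stage.

\emph{The manifold $J$.} The flow of $\xi^s$ carries $(v,u_0)$ to $(\Psi_s^{-1}(v),u_1)$. So at level $u_0$ the descending sphere of $q$ is parametrized by $\Psi_s|A$, and the ascending sphere of $p$ is still $B$. Put
\[
h:D^2\times I\to G,\qquad h(x,s)=\rho(x,s)a.
\]
The sphere $\Psi_s(A)$ is obtained from $A$ by replacing $D^2\times a$ with the graph of $h(\cdot,s)$. Hence the part of $J$ in the second stage is
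\[
(o\times I)\sqcup J_1\sqcup\dots\sqcup J_m\subset A\times I,\qquad J_j=h^{-1}(b_j).
\]
We may choose $\rho$ so that the $b_j$ are regular values of $h$. Each $J_j$ is a closed $1$-manifold because $h=a$ near the boundary.

\emph{The framings.} Over the contractible disk $D^2\times b_j$, the normal framing of $B$ is homotopic to a constant basis of the tangent plane of $G$ at $b_j$. So $J_j$, with its framing, is the Pontryagin manifold of $h:(D^2\times I,\partial)\to(G,a)$. Evaluation at $a$ is a circle bundle $SO(3)\to S^2$ and is thus an isomorphism on $\pi_3$. Therefore $h$ generates $\pi_3S^2$, and $J_j$ is nonzero in $\Omega_1^{fr}$.

\emph{The loops.} The loop of a point $(v,s)\in J_j$ is homotopic to one which goes from $o$ to $\Psi_s(v)$ in $\Psi_s(A)$ and returns in $B$. Its first part may be taken to run in $A$ as far as $\partial D^2\times a$ and then to stay in $D^2\times G$. Since $D^2\times G$ is simply connected, this is the loop in Lemma \ref{lem:G}(4). So $J_j$ contributes $[\sigma_j]$.
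\end{proof}

\subsection{The order of a twist}

\begin{lem}\label{lem:order}
If $W$ is orientable and the core sphere of $e$ is null-homotopic in $W$, then $T_e^2$ is isotopic to the identity rel $\partial W$.
\end{lem}

\begin{proof}
Let $r$ be a reflection of $\RR^3$ and put $e'=e\circ(r\times r)$. In the coordinates given by $e$, the twist $T_{e'}$ is defined by $x\mapsto r\rho(rx)r$. Conjugation by $r$ is conjugation by $-r\in SO(3)$, so this map represents $-[\rho]$. Thus $T_{e'}$ is isotopic to $T_e^{-1}$, and it suffices to show that $e'$ is isotopic to $e$.

Let $c:S^2\to W$ be the core of $e$. Choose a generic homotopy $H$ from $c$ to a round sphere $c_0$ in a small ball. Follow it by a rotation of the ball carrying $c_0$ to $c_0\circ r$, and then by $H\circ(r\times\mathrm{id})$ run backwards. The track is an immersion $S^2\times I\to W\times I$ from $c$ to $c\circ r$. Each double point of the first part is paired with a double point of the last part having the same group element. Their signs are opposite: the orientations of the two sheets change in the same way, while that of $W\times I$ is reversed.

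The Whitney trick in dimension $6$ now gives a concordance from $c$ to $c\circ r$. Concordance implies ambient isotopy in codimension $3$ \cite{Hu}. Since $e$ and $e'$ induce the same orientation, after this isotopy their normal framings differ by a map $S^2\to SO(3)$. Such a map is null-homotopic.
\end{proof}

\section{Realizing the framing obstruction}

\subsection{Arbitrary manifolds}\label{ss:A}

\begin{proof}[Proof of Theorem \ref{thm A}]
(1) By Proposition \ref{prop:twist} and Theorem \ref{thm:lens}, the element $\sum[\sigma_j]+y$ is realized for some $y\in Wh_1^+(\pi;\pi_2M)$. By Theorem \ref{thm:Singh}, $y$ is realized.

(2) By Theorem \ref{thm:Singh} we may assume that $w_2$ vanishes on $\pi_2M$. Represent $\alpha,\beta$ by transverse generic immersions $S_1,S_2$. Their normal Euler numbers are even, and we make them zero by adding local kinks. Tube $S_1$ to $S_2$ along their base paths. The resulting sphere $S$ has trivial normal bundle. Its double points are those of $S_1$, those of $S_2$, and the points of $S_1\cap S_2$. Order the last kind so that their loops are conjugate to the group elements whose sum is $\langle\alpha,\beta\rangle$. Apply (1) to $S$, $S_1$ and $S_2$, and subtract.

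(3) Let $N$ be a tubular neighborhood of an embedded circle representing $\sigma$. Take a small unknotted sphere in $N$ and do one finger move around the circle. The result has trivial normal bundle and two double points, which we order so that their loops are $\sigma$ and $\sigma^{-1}$. Apply Proposition \ref{prop:twist} in $N$. Since $\pi_2N=0$, the invariant is exactly $[\sigma]+[\sigma^{-1}]$. Extend the twist by the identity, and the model by $\pi_I$, to $M\times I$. The sphere $G$ is null-homotopic in $N\times I$, so the last assertion follows from Lemma \ref{lem:order}.
\end{proof}

These elements are often nonzero, even for aspherical manifolds such as $S^1\times D^3$ and $T^4$, where Theorem \ref{thm:Singh} gives nothing.

\begin{cor}
If $M$ is orientable and $H^1(M;\ZZ)\neq0$, then $\pi_0\cC(M)$ contains an infinite direct sum of copies of $\ZZ_2$ which injects into $\pi_0\cP(M)$.
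\end{cor}

\begin{proof}
Choose $M\to S^1$ and $N=S^1\times D^3\subset M$ so that $N\to S^1$ is a homotopy equivalence. Since $\cP$ is a homotopy functor \cite{Ha}, the map $\pi_0\cP(N)\to\pi_0\cP(M)$ is injective. Let $t$ generate $\pi_1N$. The twists realizing $[t^n]+[t^{-n}]$ have order at most $2$. They commute, since any two can be pushed into disjoint parts of the $I$ factor. The kernel of $\theta$ for $N$ is finite by \eqref{eq:HW}, because $K_3\ZZ[t,t^{-1}]=K_3\ZZ\oplus K_2\ZZ$ is finite. So the twists with $n$ sufficiently large are linearly independent in $\pi_0\cP(N)$.
\end{proof}

\subsection{The intersection ideal}\label{ss:B}

Put $\Lambda=\ZZ_2[\pi]$ and $P=H_2(M;\Lambda)=\pi_2M\otimes\ZZ_2$. Let $\fa\subset\Lambda$ be the additive span of the elements $\langle\alpha,\beta\rangle$. Since the form is hermitian, $\fa$ is a two-sided ideal, invariant under $\sigma\mapsto\sigma^{-1}$. We use this involution to pass between left and right modules.

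\begin{lem}\label{lem:ideal}
If $\fa$ contains the augmentation ideal of $\Lambda$, then the entire second obstruction group is realized.
\end{lem}

\begin{proof}
By Theorem \ref{thm A}(2), $\tr(\fa)$ is realized, and $[\sigma]=\tr(\sigma-1)$. The other summand is realized by Theorem \ref{thm:Singh}.
\end{proof}

For closed manifolds we control $\fa$ by an Euler characteristic estimate in the style of Hausmann and Weinberger \cite{HaWe}. For a finite $\Lambda$-module $L$, put
\[
E(L)=\sum_{i=0}^2(-1)^i\bigl(\dim H_i(\pi;L)+\dim H^i(\pi;L)\bigr),
\]
with dimensions taken over $\ZZ_2$.

\begin{lem}\label{lem:euler}
If $M$ is closed and $L$ is a finite $\Lambda$-module with $\fa L=0$, then $\chi(M)\dim L\le E(L)$.
\end{lem}

\begin{proof}
Poincar\'e duality needs no orientation in characteristic $2$. Consider
\[
P\otimes_\Lambda L\to H_2(M;L)\cong H^2(M;L)\to\Hom_\Lambda(P,L).
\]
By naturality in the coefficients, the composite sends $\alpha\otimes l$ to $\beta\mapsto\langle\beta,\alpha\rangle l$. So it is zero. By the Hopf exact sequences, the first map has cokernel $H_2(\pi;L)$ and the last has kernel $H^2(\pi;L)$. Hence
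\[
\dim H_2(M;L)\le\dim H_2(\pi;L)+\dim H^2(\pi;L).
\]
For $i=0,1$ we have $H_i(M;L)=H_i(\pi;L)$ and $H_{4-i}(M;L)\cong H^i(\pi;L)$. Now take the alternating sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
In each case we check the hypothesis of Lemma \ref{lem:ideal}.

(a) Here $\fa=\Lambda$. In the example, unimodularity gives spheres in the punctured $Y$ with intersection number $1$.

(b) Since $H^2(\pi;\Lambda)=H^3(\pi;\Lambda)=0$, duality and the universal coefficient spectral sequence show that the form induces an isomorphism $P\cong\Hom_\Lambda(P,\Lambda)$. Submodules of free $\Lambda$-modules are free \cite{Le}. So in the cellular chain complex with $\Lambda$ coefficients the $2$-cycles are a direct summand, and $P$ is finitely generated. Its dual therefore embeds in a free module, and so $P$ is free. It is nonzero because it maps onto $H_2(M;\ZZ_2)$. Some homomorphism $P\to\Lambda$ thus takes the value $1$, which gives $\fa=\Lambda$.

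(c) If $\fa\ne\Lambda$, choose a simple $\Lambda/\fa$-module $L$. Simple modules over the group algebra of a polycyclic-by-finite group over a finite field are finite, by Roseblade \cite{Ro}. The presentation complex has the same homology and cohomology as $\pi$ in degrees $0,1$, and at least as much in degree $2$. Hence $E(L)\le2(1-d+r)\dim L$. This contradicts Lemma \ref{lem:euler}.

(d) We have $\chi(M)=2+b_2(M)\ge2$. By Burnside's transfer theorem, $\pi$ has a normal subgroup $O$ of odd order such that $\pi/O$ is a cyclic $2$-group. Suppose $\fa\neq\Lambda$ and let $L$ be a simple $\Lambda/\fa$-module. If $L^O=0$, all homology and cohomology of $O$, and hence of $\pi$, with coefficients in $L$ vanishes. This contradicts Lemma \ref{lem:euler}. So $L$ is a simple module for the $2$-group $\pi/O$ and is therefore trivial.

It follows that $\Lambda/\fa$ is a finite local algebra whose radical is the image of the augmentation ideal. If the radical were nonzero, $\Lambda/\fa$ would have a module $L$ which is a nonsplit extension of $\ZZ_2$ by $\ZZ_2$. Such a module is $\ZZ_2[\pi/H]$ for a subgroup $H$ of index $2$. The group $H$ has the mod $2$ homology of the cyclic group $H/O$, so $E(L)=2$ by Shapiro's lemma. But $\chi(M)\dim L\ge4$. So the radical is zero, and $\fa$ is the augmentation ideal.
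\end{proof}

\section{Realizing the first obstruction}

By a \emph{link} in a $4$-manifold we mean $k$ disjoint embedded $2$-spheres in the interior, with trivial normal bundles and with base paths. Two links $A,B$ are \emph{dual} if $A_i$ meets $B_j$ transversely in exactly $\delta_{ij}$ points. The following is proved in Section \ref{ss:links}.

\begin{prop}\label{prop:links}
Let $V$ be a compact connected orientable $4$-manifold. Let $A,A'$ be $k$-component links in $V$ with dual links $B,B'$ respectively, and suppose $[A_i]=[A_i']\in\pi_2V$ for all $i$. Then, in $V\#k(S^2\times S^2)$, the link $A'$ is isotopic to a link dual to $B$.
\end{prop}

The number of stabilizations depends only on the number of spheres, and not on how often $A'$ meets $B$. This is what gives a uniform bound.

\begin{thm}\label{thm:first}
Let $X$ be a compact connected orientable $4$-manifold with fundamental group $\pi$, let $k\ge3$, and let $M=X\#k(S^2\times S^2)$. The image of $\pi_0\cC(M)\to Wh_2(\pi)$ contains the image of $K_2(k,\ZZ[\pi])$. If the latter is all of $Wh_2(\pi)$, then $\pi_0\cC(M)\to\pi_0\cP(M)$ is surjective.
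\end{thm}

\begin{proof}
Let $z\in K_2(k,\ZZ[\pi])$. Create $k$ cancelling pairs over a ball in $X$. The middle level is $V\#k(S^2\times S^2)$, where $V=X\#k(S^2\times S^2)$ contains the dual links $A,B$ of descending and ascending spheres, and the other $k$ summands are those of $M$. Perform, inside $V$, a sequence of slides of $3$-handles whose word is $z$. Call the resulting link $A'$. Since $z$ maps to the identity matrix, $[A_i']=[A_i]$ in $\pi_2V$.

The link $A'$ has a dual in $V$, because each slide preserves the existence of a dual. Indeed, let $C$ be a dual before sphere $i$ slides over sphere $j$, and choose the slide arc to miss $C$. The slide creates one new intersection, between sphere $i$ and $C_j$. Remove it by tubing $C_j$, along an arc in the new sphere $i$, into a parallel copy of $C_i$.

By Proposition \ref{prop:links} we can isotope $A'$ in the middle level until it is dual to $B$. Now cancel all the pairs. By Section \ref{ss:first} the result has first obstruction $[z]$. The last assertion follows from \eqref{eq:HW} and Theorem \ref{thm B}(a).
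\end{proof}

We normalize the stable rank so that $\mathrm{sr}(\ZZ)=2$.

\begin{cor}[Theorem \ref{thm C}]\label{cor:poly}
For $M$ as above, $\pi_0\cC(M)\to\pi_0\cP(M)$ is surjective if $k\ge\mathrm{sr}(\ZZ[\pi])+1$. This holds for $k\geq h+3$ if $\pi$ is polycyclic-by-finite of Hirsch length $h$.
\end{cor}

\begin{proof}
For any ring $R$, the map $K_2(k,R)\to K_2R$ is onto when $k\ge\mathrm{sr}(R)+1$. This is the surjective stability theorem of Dennis and Vaserstein; see \cite{SuTu}. If $\pi$ is polycyclic-by-finite, then $\ZZ[\pi]$ is Noetherian of Krull dimension $h+1$ \cite{Sm}. A Noetherian ring of Krull dimension $n$ has stable rank at most $n+1$ \cite{St}.
\end{proof}

\section{Construction of the spheres}

It remains to prove Lemma \ref{lem:G} and Proposition \ref{prop:links}. Both use the Norman trick \cite{No}. Suppose two sheets meet a surface transversely at the ends of an arc in that surface. Delete a small disk from each sheet and join the resulting circles by the normal circle bundle of the surface over the arc. This removes both intersection points. We also use the fact that tubing together two immersed spheres with trivial normal bundles gives a sphere with trivial normal bundle.

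\subsection{The twisting sphere}\label{ss:G}

\begin{proof}[Proof of Lemma \ref{lem:G}]
We may assume that $S$ misses the ball where the connected sum is taken. In the punctured $S^2\times S^2$, take a parallel copy $B^*$ of $B$ and disjoint parallel copies $A^*_1,\dots,A^*_m$ of $A$. Let $G_0$ be obtained by tubing $B^*$ to $S$ along an arc which otherwise misses all of these surfaces. Then $G_0$ is an immersed sphere with trivial normal bundle and with the same ordered double points $(x_j,x_j')$ as $S$. It misses $B$, meets $A$ in one point $a$, and meets $A^*_j$ in one point $y_j$.

In the domain of $G_0$ choose disjoint embedded arcs $c_j$ from $x_j$ to $y_j$ which miss $a$ and all the $x_i'$. Apply the Norman trick along $c_j$, tubing the sheet through $x_j'$ to $A^*_j$. This removes the $j$th double point and the intersection $y_j$. The result is an embedded sphere $G$ with trivial normal bundle.

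Thin tubes miss $A\cup B$. Each $A^*_j$ misses $A$ and meets $B$ in one point $b_j$. This proves (2) and (3).

A path in $G$ from $a$ to $b_j$ follows $G_0$ to $x_j'$, runs along the tube parallel to $c_j$, and ends in $A^*_j$. The punctured $S^2\times S^2$ is simply connected. So the loop in (4) is freely homotopic to the loop which follows $G_0$ from $a$ to $x_j'$ and then from $x_j$ back to $a$. This is conjugate to $\sigma_j$.
\end{proof}

\subsection{Common duals}\label{ss:links}

We need the extension by Schneiderman and Teichner \cite{ST} of Gabai's light bulb theorem \cite{Ga}. Let $Y$ be a connected orientable $4$-manifold, and let $F_Y$ be the $\ZZ_2$-vector space on the elements of order $2$ in $\pi_1Y$. Counting double points in $Y\times\RR^2$ defines a homomorphism $\mu_3:\pi_3Y\to F_Y$. For embedded spheres $R,R'$ with base paths which are equal in $\pi_2Y$, the same count for the track of a homotopy defines the Freedman--Quinn invariant
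\[
\fq_Y(R,R')\in F_Y/\mu_3(\pi_3Y).
\]
Both counts are natural for codimension zero inclusions. The invariant $\fq$ is additive under concatenation of homotopies and is unchanged by isotopies. A \emph{dual} of $R$ is an embedded sphere with trivial normal bundle meeting $R$ transversely in one point.

\begin{thm}[{\cite[Theorem 1.1 and Section 1.1]{ST}}]\label{thm:ST}
Let $R\subset Y$ be an embedded sphere with dual $G$.
\begin{enumerate}
\item Every element of $F_Y/\mu_3(\pi_3Y)$ equals $\fq_Y(R,R')$ for some embedded sphere $R'$ homotopic to $R$ with dual $G$.
\item If $R'$ is an embedded sphere which is homotopic to $R$, agrees with $R$ near $G$, and satisfies $\fq_Y(R,R')=0$, then $R'$ is isotopic to $R$ by an isotopy supported away from $G$.
\end{enumerate}
\end{thm}

The idea of using a stabilization to embed a common dual, and then applying the light bulb theorem, is due to Auckly, Kim, Melvin, Ruberman and Schwartz \cite{AKMRS}, who treat one surface in a simply connected manifold. The moves on Whitney disks below are those of \cite[Chapter 1]{FQ}.

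\begin{proof}[Proof of Proposition \ref{prop:links}]
Put $V^+=V\#k(S^2\times S^2)$.

\emph{Step 1: we may assume $\fq_V(A_i,A_i')=0$ for all $i$.} Remove from $V$ regular neighborhoods of $A_j\cup B_j$ for $j\ne i$. These are punctured copies of $S^2\times S^2$, so the fundamental group is unchanged. Apply Theorem \ref{thm:ST}(1) in the remainder, with dual $B_i$, to replace $A_i$ by a homotopic sphere having $\fq_V(A_i,A_i')=0$. Do this for each $i$ in turn. The new link $A$ is still dual to $B$.

We will show that $A'$ is isotopic to $A$ in $V^+$. For this purpose we are free to move $A$ by an isotopy.

\emph{Step 2: immersed common duals.} We find immersed spheres $G_1,\dots,G_k$ with trivial normal bundles such that $G_i$ meets each of $A_j$ and $A_j'$ transversely in exactly $\delta_{ij}$ points. The $G_i$ may meet each other, and $A$ may meet $A'$.

Start with $G_i=B_i$, in general position. Since $[A_j']=[A_j]$, all points of $G\cap A'$, except one point of each $G_i\cap A_i'$, can be paired by immersed Whitney disks. Take one such disk $D$, with boundary missing $A$, $B'$ and the other intersection points. Modify the picture as follows.
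\begin{enumerate}
\item[(i)] Remove the interior intersections of $D$ with $A'$ by tubing into parallel copies of components of $B'$, along arcs in $A'$ which miss $\partial D$.
\item[(ii)] Correct the framing of $D$ by boundary twists along its arc in $G$. This adds only intersections of $D$ with $G$.
\item[(iii)] Push $A$ off $D$ by finger moves along arcs in $D$ ending on its boundary arc in $A'$. This is an isotopy of $A$ which does not change $A\cap G$.
\end{enumerate}
Now do the Whitney move on $G$ along $D$. It is a regular homotopy which removes two points of $G\cap A'$ and creates no intersections of $G$ with $A\cup A'$. Repeat until no pairs remain.

\emph{Step 3: embedded common duals.} Form $V^+$ using balls which miss $A\cup A'\cup G$. Let $C_i,C_i^*$ be the factors of the $i$th new summand, and tube $G_i$ to $C_i$. Then $C_i^*$ meets $G_i$ once and misses $A$, $A'$ and the other $G_j$. At each double point of $\bigcup G_j$ choose one sheet, lying on $G_i$ say. Tube the other sheet into a new parallel copy of $C_i^*$ along an arc in $G_i$. Take these arcs to be disjoint and to miss $A\cup A'$ and the other double points. Now $G$ is a link in $V^+$ dual to both $A$ and $A'$.

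The spheres $A_i$ and $A_i'$ meet $G_i$ with the same sign and group element. After an isotopy of $A'$ supported near $G$, they agree near $G_i$, and their base paths to the intersection point are homotopic.

\emph{Step 4: the isotopy.} Suppose inductively that $A_j'=A_j$ for $j<i$. Let $U$ be obtained from $V^+$ by removing thin open regular neighborhoods of $A_j\cup G_j$ for $j<i$ and of $G_j$ for $j>i$. It contains $A_i$, $A_i'$ and $G_i$. The pieces of the first kind are simply connected with boundary $S^3$. For $j>i$ the meridian of $G_j$ bounds the disk $A_j\cap U$. Hence $\pi_1U=\pi_1V^+$.

Each removed piece $Q$ is simply connected, so $H_3(Q,\partial Q)=H^1(Q)=0$. By excision in the universal covers, $H_3(\widetilde{V}^+,\widetilde U)=0$. This has two consequences.

First, $\pi_2U\to\pi_2V^+$ is injective. So $A_i$ and $A_i'$ are homotopic in $U$.

Second, $H_3\widetilde U\to H_3\widetilde V^+$ is onto. By Whitehead's exact sequence, $\pi_3V^+$ is then generated by the image of $\pi_3U$ and by composites $S^3\to S^2\to V^+$. Such a composite lies, up to homotopy, in a regular neighborhood of a generically immersed sphere. That neighborhood has free fundamental group, so $\mu_3$ vanishes there. Thus $\mu_3(\pi_3U)=\mu_3(\pi_3V^+)$, and Step 1 gives $\fq_U(A_i,A_i')=0$.

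By Theorem \ref{thm:ST}(2) and isotopy extension, an ambient isotopy supported in the interior of $U$ and away from $G_i$ carries $A_i'$ to $A_i$. Apply it to all of $A'$. It fixes a neighborhood of $G$ and the spheres $A_j$ for $j<i$. So the new $A'$ is still dual to $G$ and agrees with $A$ near $G$, and the invariants $\fq_{V^+}(A_j,A_j')$ are still zero. This completes the induction.
\end{proof}

\end{document}
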